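\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\mbb}[1]{\mathbb{#1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cs}{C_{\mathrm{sum}}}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{define}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\title{Exact Capacity Results for Asynchronous Compute-and-Forward}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Computation at a relay that hears $S$ mutually delayed sources in Gaussian noise is studied. Wang, Huang, and Narayanan showed that the synchronous compute-and-forward rates remain achievable under integer delays. A converse is proved here that applies to every code and to every function from which each message can be recovered given the others. For integer delays and equal gains, the capacity per source is exactly $\frac12\log(\frac1S+P)$ at every signal-to-noise ratio (SNR) $P\ge17$, and at every $P\ge10$ when $S=2$. Thus the cut-set bound $\frac12\log(1+P)$ is not achievable, even without delays. For arbitrary gains, the sum capacity is found when all SNRs are at least $18$, and the whole capacity region when they are at least $8S^2$. For non-integer delays known to the sources, the sum capacity is found above an explicit SNR when the misalignment is small. For two sources and any misalignment, it is found within $0.17$ bit at high SNR. It follows that, for equal gains and high SNR, the synchronous rate is achievable if and only if the delays differ by integers.
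\end{abstract}

\section{Introduction}

In physical-layer network coding, or compute-and-forward \cite{wilson,ng}, a relay decodes a function of several messages directly from their superposition. With $S$ synchronous sources, each received at SNR $P$, lattice codes achieve the rate $\frac12\log(\frac1S+P)$, whereas the cut-set bound is $\frac12\log(1+P)$. Asynchronous versions of the problem were treated in \cite{najafi,whn}. The main theorem of Wang, Huang, and Narayanan \cite[Theorem 10]{whn} states that the rates of \cite{ng} are still achievable when the delays are integer multiples of the symbol duration. For other delays and rectangular pulses, they obtain the same expression at a reduced SNR \cite[Theorem 13]{whn}.

These results leave two questions open. Is the lattice rate the capacity? Is the loss caused by non-integer delays unavoidable? The synchronous achievable rates have been extended to unequal powers and scaled lattices \cite{nam,zg,ncnc} and to general input distributions \cite{lim}, and the degrees of freedom are known \cite{nw}. To our knowledge, however, the gap to the cut-set bound has remained open, even for two synchronous sources.

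In this paper, we answer both questions in the affirmative when the SNR is large enough. For integer delays and equal gains, Theorem~\ref{thm:frame} shows that the rate of \cite[Theorem 10]{whn} is the capacity above an SNR threshold that does not depend on $S$. For unequal gains, it shows that the scaled lattice codes of Zhu and Gastpar \cite{zg} are optimal. Theorem~\ref{thm:symbol} extends the exact sum capacity to non-integer delays with small misalignment. Theorem~\ref{thm:all} shows that every non-integer relative delay causes a loss that persists as $P\to\infty$. The hypotheses on the SNR and on the misalignment cannot be dropped, but we do not determine their best constants (Remark~\ref{rem:limits}).

The new ingredient is an entropy inequality, Theorem~\ref{thm:key}, which assumes no algebraic structure in the code or in the function. Its tools are known: the relation between mutual information and the minimum mean-square error (MMSE) \cite{gsv}, Stam's inequality \cite{stam}, and the concavity of mutual information in the matrix SNR \cite{pp,rpd}. Comparing a receiver with fictitious ones is in the spirit of channel enhancement \cite{wss}, Fisher information converses \cite{eu}, and auxiliary receivers \cite{gn}. The achievability parts combine the codes of \cite{zg,ncnc} with the interleaving of \cite{whn}, or with a frequency decomposition like the one Verd\'u used for the symbol-asynchronous multiple-access channel \cite{verdu}.

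\subsection{Organization}
Section~\ref{sec:prelim} collects facts on Gaussian observations and lattice codes. Section~\ref{sec:frame} gives the model and the entropy inequality. Sections~\ref{sec:app1} and~\ref{sec:app2} apply the inequality to frame-level and symbol-level asynchronism. Section~\ref{sec:end} concludes, and the Appendix proves the inequality.

\subsection{Notation}
Logarithms are natural. We write $\one$ for the all-one vector, $e_s$ for the $s$th unit vector, and $\preceq$ for the positive semidefinite order. The projection onto $\one^\perp$ is $\Pi=I-\one\one^{\mathsf T}/S$. The tuple $(W_s)_{s\in T}$ is $W_T$, and $W_{-s}$ consists of all messages but $W_s$. Finally, $\langle f\rangle=\frac1\pi\int_0^\pi f(\omega)\,d\omega$.

\section{Preliminaries}\label{sec:prelim}

We begin with the class of functions that the relay may decode.

\begin{define}[Solvable functions]
A function $U=f(W_1,\ldots,W_S)$ is solvable if, for every $s$, the message $W_s$ is determined by $U$ and $W_{-s}$.
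\end{define}

Every linear combination with nonzero coefficients is solvable, including the shifted combinations of \cite{whn}. So is the full tuple of messages.

An \emph{observation of $X$ with Gram matrix} $G\succeq0$ is $Y_G=G^{1/2}X+Z$, where $Z$ is standard Gaussian and independent of everything else. Any output $HX+Z$ is equivalent to $Y_{H^{\mathsf T}H}$. Hence the Gram matrices of observations with independent noises add. A complex channel with Hermitian Gram matrix $G$ means the real channel whose Gram matrix represents the form $x^{\mathsf H}Gx$.

Let $X=(X_1,\ldots,X_S)$, with $X_s\in\mbb R^n$, take finitely many values. For side information $V$, define the $S\times S$ error matrix
\[
\mathsf E(V)=\frac1n\sum_{j=1}^n\mbb E\operatorname{Cov}\big((X_{1j},\ldots,X_{Sj})\mid V\big).
\]

\begin{lemma}\label{lem:gauss}
Let $\Gamma\succeq0$ be $S\times S$ and let $Y=Y_{\Gamma\otimes I_n}$.
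\begin{itemize}
\item[(a)] $I(X;Y|V)\le\frac n2\log\det(I+\Gamma\,\mathsf E(V))$.
\item[(b)] If $\mathsf E(V)\preceq C$ and $C\succ0$, then $\mathsf E(V,Y)\preceq(C^{-1}+\Gamma)^{-1}$.
\item[(c)] If $\Gamma=qq^{\mathsf T}$, then $I(X;Y|V)\ge-\frac n2\log(1-q^{\mathsf T}\mathsf E(V,Y)q)$.
\item[(d)] The map $G\mapsto I(X;Y_G|V)$ is nondecreasing and concave on all $G\succeq0$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
Part (a) follows from the Gaussian maximum entropy bound and the concavity of $\log\det$. For (b), use in each coordinate the linear estimator designed for the covariance $C$. Part (d) is the concavity theorem of \cite{pp,rpd}, applied to each conditional law of $X$. Indeed, the second derivative in a symmetric direction $M$ is $-\frac12\mbb E\tr[(M\operatorname{Cov}(X|V,Y_G))^2]\le0$.

Part (c) is a conditional form of Stam's inequality. Let $\xi=\sum_sq_sX_s$, and let $d(t)$ be the MMSE per coordinate of $\xi$ given $V$ and $\sqrt t\,\xi+Z$. Linear estimation from a further observation at SNR $1-t$ gives $d(1)\le d(t)/(1+(1-t)d(t))$. Thus $d(t)\ge d(1)/(1-(1-t)d(1))$. By \cite{gsv},
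$I(X;Y|V)=\frac n2\int_0^1d(t)\,dt\ge-\frac n2\log(1-d(1))$.
\end{IEEEproof}

The next lemma restates known lattice rates.

\begin{lemma}[\cite{zg,ncnc}]\label{lem:lattice}
Consider a real or complex memoryless channel with $S$ inputs, Gram matrix $G$, and powers $P_s>0$ per real dimension. Put
\begin{equation}\label{eq:K}
K=I+\diag(\sqrt{P_s})\,G\diag(\sqrt{P_s}).
\end{equation}
Let $\beta$ have nonzero entries, real if the channel is real, and let $\beta^{\mathsf H}K^{-1}\beta\le1$. Then a solvable function can be decoded reliably at rates arbitrarily close to $R_s=\log^+|\beta_s|$ per real dimension.
\end{lemma}
\begin{IEEEproof}
For a real channel with powers $Q=\diag(Q_\ell)$ and Gram matrix $G'$, \cite[Theorem 1]{ncnc} states that the combinations with integer coefficient vectors $a_m$ are decodable if
\[
R_\ell<\tfrac12\log^+\frac{Q_\ell}{a_m^{\mathsf T}(Q^{-1}+G')^{-1}a_m}\quad\text{whenever }a_{m\ell}\ne0.
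\]
Apply this to the sum of the rescaled inputs $\bar\beta_sx_s/\sqrt{P_s}$. In the complex case, treat real and imaginary parts as separate users and decode two sums. The powers are $|\beta_s|^2$, and each denominator equals $\beta^{\mathsf H}K^{-1}\beta$.

The dithers are independent, so by Markov's inequality they can be fixed at an arbitrarily small cost in power. Each decoded combination is then a group sum of one-to-one functions of the individual messages, and hence is solvable.
\end{IEEEproof}

The condition on $\beta$ is equivalent to $\beta\beta^{\mathsf H}\preceq K$. Accordingly, we define the lattice sum rate
\[
\phi(K)=\max\Big\{\sum_s\log|\beta_s|:\ \beta\in\mbb C^S,\ \beta\beta^{\mathsf H}\preceq K\Big\}.
\]

\section{Proposed Converse Framework}\label{sec:frame}

\subsection{System Model}
We consider one relay of the network in \cite{whn}, with rectangular pulses of unit duration. The channel gains are absorbed into the inputs, so that $P_s>0$ is the received SNR of source $s$. The messages $W_s\in\mathcal W_s$ are independent and uniform. Source $s$ maps $W_s$ to $x_s\in\mbb R^N$, subject to $\mbb E\|x_s\|^2\le NP_s$. The relay receives
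\[
y(t)=\sum_{s=1}^S\sum_{k=1}^Nx_s[k]\,1\{0\le t-k-\tau_s<1\}+z(t),
\]
where $z$ is white Gaussian noise of unit spectral density. The delays $\tau_s\in[0,D_{\max}]$ are fixed and known to the relay.

\begin{define}[Achievable rates and capacity]
A tuple $(R_1,\ldots,R_S)\ge0$ is achievable if there is a sequence of codes and solvable functions such that each $\frac1N\log|\mathcal W_s|$ has a finite limit that is at least $R_s$, and the relay recovers the function with vanishing error probability. The capacity region is the closure of the set of achievable tuples. The maximum of $\sum_sR_s$ over this region is $\Cs$.
\end{define}

The code and the function may depend on the delays. Our upper bounds therefore hold also when the sources do not know the delays, as in \cite{whn}. By Fano's inequality, $H(U|y)=o(N)$ along any such sequence.

\subsection{An Entropy Inequality}
For a probability vector $\mu\in\mbb R^S$ and $\theta>0$, let
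\[
\Sigma_\theta=\mu\mu^{\mathsf T}+\theta\,\Pi .
\]
If $\one^{\mathsf T}\zeta=1$ and $t>0$, then $t\zeta\zeta^{\mathsf T}+\theta\Pi$ is the covariance of $u\zeta+v$, where $u$ has variance $t$ and $v$ is independent with covariance $\theta\Pi$. Its determinant is $t\theta^{S-1}/S$, and
\begin{equation}\label{eq:form}
x^{\mathsf T}(t\zeta\zeta^{\mathsf T}+\theta\Pi)^{-1}x=\frac{u^2}t+\frac{\|x-u\zeta\|^2}\theta,\qquad u=\one^{\mathsf T}x.
\end{equation}

We call an $Sn\times Sn$ matrix $C=\diag(c_{sj})$ a \emph{power profile} of $X$ if $\{1,\ldots,n\}$ can be partitioned into blocks with the following property. On each block and for each $s$, the number $c_{sj}$ is constant and is at least the block average of $\operatorname{Var}X_{sj}$.

\begin{theorem}\label{thm:key}
Assume one of the following:
\begin{itemize}
\item[(a)] $\mu=\one/S$ and $(\theta,c)=(13,17)$;
\item[(b)] $S=2$, $\mu=\one/2$, and $(\theta,c)=(\frac{33}4,\frac{21}2)$ or $(6,41)$;
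\item[(c)] $\mu$ is arbitrary and $(\theta,c)=(5S^2,7S^2)$.
\end{itemize}
Let $W_1,\ldots,W_S$ be independent and finitely valued, let $X_s\in\mbb R^n$ be a function of $W_s$, and let $U$ be solvable. Let $C\succeq cI$ be a power profile of $X$, and let $G\succeq0$ satisfy $C^{-1}+G\preceq\Sigma_\theta^{-1}\otimes I_n$. Then
\[
\sum_s\mu_sH(W_s)\le\frac12\sum_s\mu_s\sum_j\log c_{sj}+H(U|Y_G).
\]
\end{theorem}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

The next lemma shows how the best lattice scaling leads to the hypothesis of this theorem.

\begin{lemma}\label{lem:normal}
Let $K$ be as in \eqref{eq:K} and let $\mu$ have positive entries. Let $\beta$ maximize $\sum_s\mu_s\log|\beta_s|$ subject to $\beta^{\mathsf H}K^{-1}\beta\le1$. Put $D=\diag(\beta)$ and $K'=D^{-1}KD^{-\mathsf H}$. Then
\[
K'=\diag(|\beta_s|^{-2})+G',
\]
where $G'$ is the Gram matrix for the rescaled inputs $\bar\beta_sx_s/\sqrt{P_s}$, and $K'\mu=\one$. If moreover $v^{\mathsf H}K'v\le\|v\|^2/\theta$ for all $v\perp\one$, then $K'\preceq\Sigma_\theta^{-1}$.
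\end{lemma}
\begin{IEEEproof}
The first claim is a change of variables. The Lagrange condition is $K^{-1}\beta=D^{-\mathsf H}\mu$, which gives $K'\mu=\one$. Therefore, if $x=u\mu+v$ with $v\perp\one$, then $x^{\mathsf H}K'x=|u|^2+v^{\mathsf H}K'v$. Compare this with \eqref{eq:form}.
\end{IEEEproof}

\section{Application 1: Frame-Level Asynchronism}\label{sec:app1}

\subsection{Problem Statement}
When the delays are integers, the matched filter output
\[
y[k]=\sum_sx_s[k-\tau_s]+z[k]
\]
is a sufficient statistic. Let $P_{\min}=\min_sP_s$ and $K=I+hh^{\mathsf T}$, where $h_s=\sqrt{P_s}$.

\subsection{Capacity for Integer Delays}
We now state our main theorem.

\begin{theorem}\label{thm:frame}
Let the delays be integers.
\begin{itemize}
\item[(a)] Suppose that $P_s=P$ for all $s$, and that $P\ge17$, or that $S=2$ and $P\ge10$. Then the largest common rate of the sources is
\[
\frac{\Cs}S=\frac12\log\Big(\frac1S+P\Big).
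\]
\item[(b)] If $P_{\min}\ge18$, then $\Cs=\phi(K)$.
\item[(c)] If $P_{\min}\ge8S^2$, then the capacity region consists of the tuples $R\ge0$ for which there is a positive vector $\beta$ with
\[
R_s\le\log\beta_s\ \text{ for all }s,\qquad\|\beta\|^2-\frac{(h^{\mathsf T}\beta)^2}{1+\|h\|^2}\le1 .
\]
\end{itemize}
All these rates are achievable without knowledge of the delays at the sources.
\end{theorem}
\begin{IEEEproof}
The last display is the condition $\beta^{\mathsf T}K^{-1}\beta\le1$. Replacing each $\beta_s$ by $|\beta_s|$ does not increase $\beta^{\mathsf H}K^{-1}\beta$, so maximizers can be taken positive.

\emph{Achievability.} Take a synchronous code from Lemma~\ref{lem:lattice} and apply the transform of \cite{whn}. Each source interleaves $L$ independent codewords and gives each sub-block of $L$ symbols a cyclic prefix of length $D_{\max}$. The relay then sees $L$ synchronous channels, and the $l$th carries codeword $l-\tau_s \bmod L$ of source $s$. The tuple of the $L$ decoded functions is solvable. The rates are multiplied by $L/(L+D_{\max})$, which tends to $1$.

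\emph{Converse.} Regard the delayed codewords as vectors of length $n=N+D_{\max}$. Fix a positive $\mu$ and rescale as in Lemma~\ref{lem:normal}. Then $c_{sj}=\beta_s^2$ is a power profile with one block. Whenever Theorem~\ref{thm:key} applies, it gives
\begin{equation}\label{eq:weighted}
\sum_s\mu_sR_s\le\sum_s\mu_s\log\beta_s .
\end{equation}
For (a), take $\mu=\one/S$ and $\beta_s^2=P+1/S$. Then $K'=(I+P\one\one^{\mathsf T})/(P+1/S)=\Sigma_{P+1/S}^{-1}$. Theorem~\ref{thm:key} applies with $(13,17)$ or with $(\frac{33}4,\frac{21}2)$.

For general powers, put $g_s=h_s/\beta_s>0$ and $\bar g=\mu^{\mathsf T}g$. The equation $K'\mu=\one$ reads
\begin{equation}\label{eq:stat}
\mu_s/\beta_s^2+g_s\bar g=1 .
\end{equation}
Multiplying by $\mu_s$ and summing, we get
\[
1-\bar g^2=\sum_s\frac{\mu_s^2}{\beta_s^2}=\sum_s\frac{(\mu_sg_s)^2}{P_s}\le\frac{\bar g^2}{P_{\min}},
\]
so $\bar g^2\ge P_{\min}/(1+P_{\min})$. By \eqref{eq:stat}, $g_s\le1/\bar g$, and hence $\beta_s^2\ge P_{\min}\bar g^2\ge P_{\min}-1$. For $v\perp\one$, \eqref{eq:stat} also gives $\bar g\,g^{\mathsf T}v=-\sum_s\mu_sv_s/\beta_s^2$. By the Cauchy--Schwarz inequality,
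\[
v^{\mathsf T}K'v=\sum_s\frac{v_s^2}{\beta_s^2}+(g^{\mathsf T}v)^2\le\frac1{\bar g^2}\sum_s\frac{v_s^2}{\beta_s^2}\le\frac{\|v\|^2}{P_{\min}\bar g^4}\le\frac{\|v\|^2}{P_{\min}-2}.
\]
Thus \eqref{eq:weighted} holds for $\mu=\one/S$ when $P_{\min}\ge18$, which proves (b).

When $P_{\min}\ge8S^2$, it holds for every positive $\mu$. The set of $R\in\mbb R^S$ satisfying the condition in (c) is closed, bounded above, and closed under decreasing coordinates. It is convex because the logarithm is concave. It is therefore the intersection of the half-spaces \eqref{eq:weighted}, which proves (c).
\end{IEEEproof}

\begin{remark}
The rate in (a) is that of \cite[Theorem 10]{whn} with all-one channel and coefficient vectors. With zero delays, (a) closes the gap left in \cite{wilson,ng} in the stated range of SNR.
\end{remark}

\section{Application 2: Symbol-Level Asynchronism}\label{sec:app2}

\subsection{Problem Statement}
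Let the \emph{misalignment} $\delta$ be the length of the shortest interval that contains all the delays modulo $1$. After shifting the codewords and the time origin, we may assume that $\tau_s\in[0,\delta]$. Put $a_s(t,\omega)=e^{i\omega}$ for $t<\tau_s$ and $a_s(t,\omega)=1$ otherwise, and define
\[
G(\omega)=\int_0^1a(t,\omega)a(t,\omega)^{\mathsf H}dt .
\]
This matrix has unit diagonal and satisfies $G(\omega)\succeq(1-\delta)\one\one^{\mathsf T}$.

For even $n$, let $\Omega_n=\{\pi/n,3\pi/n,\ldots,(n-1)\pi/n\}$. The transform $\hat x(\omega)=\sqrt{2/n}\sum_{k=1}^nx[k]e^{-ik\omega}$, $\omega\in\Omega_n$, is an isometry of $\mbb R^n$ onto $\mbb C^{n/2}$. If $x[0]=-x[n]$, it turns a delay of one symbol into multiplication by $e^{-i\omega}$. Under this condition on every input, the channel on $1\le t<n+1$ is equivalent to $n/2$ parallel complex channels with Gram matrices $G(\omega)$.

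In a converse, we meet the condition by padding with zeros to an even length $n\in\{N+1,N+2\}$. For achievability, we send many blocks of length $n$, each with a one-symbol prefix, and code across the blocks at each frequency. Multiplying all inputs by $e^{ij\omega}$ leaves the channels unchanged and selects the symbol that is copied. By averaging over $j$, some choice makes the prefixes cost every source at most a fraction $S/n$ of its energy. The overhead therefore vanishes as $n\to\infty$.

Let $K(p,\omega)$ be the matrix \eqref{eq:K} for the Gram matrix $G(\omega)$ and the powers $p=(p_1,\ldots,p_S)$. For $S=2$, put
\[
\rho(\omega)=|G_{12}(\omega)|=|1-\delta+\delta e^{i\omega}|,\qquad\kappa=\frac{|K_{12}|}{\sqrt{K_{11}K_{22}}} .
\]
When $K$ is scaled to have unit diagonal, $\beta^{\mathsf H}K^{-1}\beta\ge\|\beta\|^2/(1+\kappa)\ge2|\beta_1\beta_2|/(1+\kappa)$, and both equalities can be attained. The maximizer in $\phi(K)$ thus has $|\beta_s|^2=K_{ss}(1+\kappa)/2$, and
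\begin{equation}\label{eq:phi2}
\phi(K(p,\omega))=\log\frac{\sqrt{(1+p_1)(1+p_2)}+\rho(\omega)\sqrt{p_1p_2}}2 .
\end{equation}

\subsection{Capacity for Small Misalignment}

\begin{theorem}\label{thm:symbol}
Suppose that $\delta\le1/(28S)$ and $P_{\min}\ge140S$, or that $S=2$, $\delta\le1/15$ and $P_{\min}\ge250$. Then
\begin{equation}\label{eq:cap}
\Cs=\sup_p\big\langle\phi(K(p(\omega),\omega))\big\rangle ,
\end{equation}
where the supremum is over positive step functions with $\langle p_s\rangle\le P_s$. For $S=2$ and $P_1=P_2=P$, this is
\begin{equation}\label{eq:closed}
\Cs=\log\Big(P+\Big\langle\frac1{1+\rho}\Big\rangle\Big)+\Big\langle\log\frac{1+\rho}2\Big\rangle .
\end{equation}
\end{theorem}
\begin{IEEEproof}
The function $e^{\phi(K)}=\max_{\|z\|\le1}\prod_s|(K^{1/2}z)_s|$ is continuous on $K\succeq0$. Achievability follows by using Lemma~\ref{lem:lattice} at each $\omega\in\Omega_n$ and letting $n\to\infty$.

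For the converse, set $P_0=28S$ under the first hypothesis and $P_0=44$ under the second. We first consider one frequency, with all $p_s\ge P_0$. Take $\beta$ and $K'$ from Lemma~\ref{lem:normal} with $\mu=\one/S$, and put
\[
\Lambda=\prod_s\frac{1+p_s}{|\beta_s|^2},\qquad\text{so that}\qquad\phi=\frac12\sum_s\log(1+p_s)-\frac12\log\Lambda .
\]
The matrix $K'-\one\one^{\mathsf T}$ is positive semidefinite, with diagonal entries $(1+p_s)/|\beta_s|^2-1$. Its trace is therefore at most $\Lambda-1$, and the trace bounds $v^{\mathsf H}K'v/\|v\|^2$ for $v\perp\one$.

Under the first hypothesis, the feasible vector with entries $\sqrt{(1-\delta)p_s}$ shows that
\[
\Lambda\le\Big(\frac{1+1/P_0}{1-\delta}\Big)^S\le\Big(1-\frac1{28S}\Big)^{-2S}\le\frac{14}{13}=:\Lambda_0 .
\]
Hence $K'\preceq\Sigma_{13}^{-1}$ and $|\beta_s|^2\ge(1+P_0)/\Lambda_0\ge17$.

Under the second hypothesis, $\kappa\ge\frac{13}{15}\cdot\frac{44}{45}>\frac{11}{13}$, so the trace is $2(1-\kappa)/(1+\kappa)\le\frac16$. Hence $K'\preceq\Sigma_6^{-1}$, $|\beta_s|^2\ge45\cdot\frac{12}{13}>41$, and $\Lambda\le(\frac{13}{12})^2=:\Lambda_0$. Under either hypothesis,
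\begin{equation}\label{eq:room}
1+P_{\min}>4(1+P_0)\Lambda_0^2 .
\end{equation}

Now take any code. Choose $p_s(\omega)\ge\frac12\mbb E|\hat x_s(\omega)|^2$ with mean exactly $P_s$ over $\Omega_n$, and let $\tilde p_s=\max(p_s,P_0)$. Rescale each frequency as above, using the powers $\tilde p(\omega)$. The numbers $|\beta_s(\omega)|^2$ form a power profile, with one block of two real coordinates per frequency. Theorem~\ref{thm:key} gives
\begin{equation}\label{eq:sum}
\sum_sH(W_s)\le2\sum_{\omega\in\Omega_n}\phi(K(\tilde p(\omega),\omega))+S\,H(U|y).
\end{equation}

Maximize the sum on the right over all $p\ge0$ with means $P_s$. Suppose that a maximizer has $p_s(\omega)<P_0$. There is a frequency $\omega'$ with $q=p_s(\omega')\ge P_s$. Replacing both powers by their average increases the sum by at least
\[
\frac12\log\frac{(1+q/2)^2}{(1+P_0)(1+q)}-\log\Lambda_0\ge\frac12\log\frac{1+q}{4(1+P_0)\Lambda_0^2},
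\]
which is positive by \eqref{eq:room}. So $\tilde p=p$ at a maximizer.

Extend this maximizer to a step function on intervals of length $2\pi/n$. The quantity $\Lambda^{-1/2}\in[\Lambda_0^{-1/2},1]$ is the value of $e^\phi$ at $K$ scaled to unit diagonal. The scaled matrix lies in a compact set and is Lipschitz in $\omega$, uniformly in $p$. The average over $\Omega_n$ therefore differs from the integral by $o(1)$, and \eqref{eq:sum} proves \eqref{eq:cap}.

Finally, \eqref{eq:phi2} is at most $\log\frac{1+(1+\rho)\bar p}2$, where $\bar p=(p_1+p_2)/2$, with equality when $p_1=p_2$. Water-filling gives $\bar p=P+\langle\frac1{1+\rho}\rangle-\frac1{1+\rho}$, and \eqref{eq:closed} follows.
\end{IEEEproof}

\begin{remark}
For two sources with equal gains, \cite[Theorem 13]{whn} gives the sum rate $\log(\frac12+(1-\delta)P)$. The rate \eqref{eq:closed} is achievable for every $\delta\le\frac12$ and $P\ge1$. It is at least $\log(\sqrt{1-\delta}\,(P+\frac12))$, since $\frac{1+\rho}2\ge\sqrt\rho$ and $\langle\log\rho\rangle=\log(1-\delta)$. It thus removes at least half of the high-SNR loss in decibels. Unlike the scheme of \cite{whn}, it uses the delays at the sources.
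\end{remark}

\subsection{Arbitrary Misalignment}

\begin{theorem}\label{thm:all}
For $S=2$, all delays and all powers,
\begin{align*}
\Cs&\ge\tfrac12\log(P_1P_2)+\tfrac12\big\langle\log\max\{1-\rho^2,(\tfrac{1+\rho}2)^2\}\big\rangle,\\
\Cs&\le\tfrac12\log\big((2+P_1)(2+P_2)\big)+\tfrac12\big\langle\log\max\{1-\rho^2,\tfrac{1+\rho}2\}\big\rangle .
\end{align*}
The two bounds differ by at most $\frac12\log\frac54+\frac1{P_1}+\frac1{P_2}$.
\end{theorem}
\begin{IEEEproof}
For the lower bound, use constant powers. At each frequency, choose the better of \eqref{eq:phi2} and the sum rate $\frac12\log\det K\ge\frac12\log(P_1P_2(1-\rho^2))$ obtained by decoding both messages.

For the upper bound, solvability gives
\[
H(W|U,X_s+Z)\le H(W_s|X_s+Z)=H(U|y,W_{-s})\le H(U|y)
\]
for $s=1,2$. The Gram matrices of these two observations average to $\frac12I$. By Lemma~\ref{lem:gauss}(d), $H(W|U,Y_{I/2})\le H(U|y)$.

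Let $Y'$ be the output when the eigenvalue $1-\rho$ of each $G(\omega)$ is raised to $\max(1-\rho,\frac12)$. The new matrix $G'(\omega)$ dominates both $G(\omega)$ and $\frac12I$. Hence
\[
H(W|Y')=H(U|Y')+H(W|U,Y')\le2H(U|y)=o(n).
\]
With $p_s(\omega)=\frac12\mbb E|\hat x_s(\omega)|^2$, Lemma~\ref{lem:gauss}(a) and $G'^{-1}\preceq2I$ give
\[
I(W;Y')\le\sum_{\omega\in\Omega_n}\log\det(I+G'\diag(p))\le\sum_{\omega\in\Omega_n}\log\big((2+p_1)(2+p_2)\det G'\big).
\]
Since $\det G'=\max\{1-\rho^2,\frac{1+\rho}2\}$, Jensen's inequality yields the upper bound. The ratio of the two maxima in the statement is at most $\frac54$, which is its value at $\rho=\frac35$.
\end{IEEEproof}

\begin{corollary}
Fix $S\ge2$ and the delays, and let $P_s=P$ for all $s$. The common rate $\frac12\log(\frac1S+P)$ is achievable for all large $P$ if and only if all the differences $\tau_s-\tau_{s'}$ are integers. Otherwise, the loss is bounded away from zero as $P\to\infty$.
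\end{corollary}
\begin{IEEEproof}
Sufficiency is \cite[Theorem 10]{whn}. If some difference is not an integer, fix the other messages at values that do not increase the error probability. Apply Theorem~\ref{thm:all} to the remaining pair. Since $0<\rho<1$ on $(0,\pi)$, the second term of the upper bound is a negative constant.
\end{IEEEproof}

\begin{remark}\label{rem:limits}
The exact formulas cannot hold everywhere. For $S=2$ and $P<\frac32$, decoding both messages gives the common rate $\frac14\log(1+2P)$, which exceeds $\frac12\log(\frac12+P)$. For $\delta>\frac15$, we have $\rho<\frac35$ near $\omega=\pi$, so the lower bound of Theorem~\ref{thm:all} exceeds \eqref{eq:closed} at high SNR. For two sources, the best SNR threshold in Theorem~\ref{thm:frame}(a) thus lies in $[\frac32,10]$. The best misalignment threshold for \eqref{eq:closed} at high SNR lies in $[\frac1{15},\frac15]$.
\end{remark}

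\section{Concluding Remarks and Future Work}\label{sec:end}

Converses have been established for computation over asynchronous Gaussian channels. Above explicit SNR thresholds, lattice codes are exactly optimal for integer delays, and they attain the sum capacity for small misalignments. With rectangular pulses, non-integer relative delays cause a loss that no code can avoid.

Three problems remain. The first is the capacity outside the ranges treated here. The second is the capacity when non-integer delays are unknown to the sources; our upper bounds apply there but need not be tight. The third concerns relays that do not decode any function, such as quantizing relays. Our converse does not cover them, so it does not determine the capacity of the two-way relay channel under arbitrary relaying.

\appendices
\section{Proof of Theorem~\ref{thm:key}}

We derive two opposing inequalities between nonnegative quantities $\gamma$ and $\Delta$. The first quantity measures how much $U$ and the output reveal, beyond linear estimation, about the directions that leave $\sum_sX_s$ unchanged. The second measures how far the individual codebooks are from Gaussian ones. A positive combination of the two inequalities eliminates both.

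The auxiliary parameters $\sigma,\vartheta,z,\ell$ and $1=t_0<\cdots<t_L=S$ are as follows.
\[
\begin{array}{c|cc|ccccc}
\text{case}&\theta&c&\sigma&\vartheta&z&\ell&(t_k)\\\hline
\text{(a)}&13&17&2&7&7&3&\min(2^k,S)\\
\text{(b)}&33/4&21/2&5/3&23/4&15/4&1&(1,2)\\
\text{(b)}&6&41&5/3&7/2&35&1&(1,2)\\
\text{(c)}&5S^2&7S^2&2&4S&4S&1&(1,S)
\end{array}
\]

\subsection{Auxiliary Observations}
For $T\subseteq\{1,\ldots,S\}$ and a matrix $0\prec\Sigma\preceq cI$ indexed by $T$, let $Y_T[\Sigma]$ be the observation of $X_T$ with Gram matrix $\Sigma^{-1}\otimes I_n-C_T^{-1}\succeq0$. We omit $T$ when it is the full set. By independence, revealing the messages in $T\setminus T'$ reduces $Y_T[\Sigma]$ to $Y_{T'}[\Sigma']$, where $\Sigma'^{-1}$ is the principal submatrix of $\Sigma^{-1}$ on $T'$.

Enlarging $G$ only decreases $H(U|Y_G)$, so we may take $Y_G=Y[\Sigma_\theta]$. Define
\begin{gather*}
r_s=\frac1n\Big(H(W_s)-\frac12\sum_j\log c_{sj}\Big),\qquad\bar r=\sum_s\mu_sr_s,\qquad\varepsilon=\frac1nH(U|Y[\Sigma_\theta]),\\
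\Phi_T(\Sigma)=\frac1nH(W_T|Y_T[\Sigma])-\frac12\log\det\Sigma,\\
\Psi(\Sigma)=\frac1nH(W|U,Y[\Sigma])-\frac12\log\det\Sigma .
\end{gather*}
We must show that $\bar r\le\varepsilon$. Note that $\Phi(\Sigma)-\Psi(\Sigma)=\frac1nH(U|Y[\Sigma])$.

On each block of the profile, the averaged input covariance is diagonal and is at most $\diag_s(c_{sj})$. Applying Lemma~\ref{lem:gauss}(a) and (b) block by block gives
\begin{equation}\label{eq:lower}
\Phi_T(\Sigma)\ge\sum_{s\in T}r_s,\qquad\mathsf E(Y_T[\Sigma])\preceq\Sigma ,
\end{equation}
where the error matrix is that of $X_T$. For $S=1$, this already gives $r_1\le\Phi(1)=\varepsilon$. From now on, $S\ge2$.

If $\Sigma\preceq\Sigma'$, then $Y_T[\Sigma]$ is equivalent to $Y_T[\Sigma']$ together with an observation with Gram matrix $(\Sigma^{-1}-\Sigma'^{-1})\otimes I_n$. By Lemma~\ref{lem:gauss}(a) and \eqref{eq:lower}, the latter adds at most $\frac n2\log\det(\Sigma^{-1}\Sigma')$ to the information. Thus
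\begin{equation}\label{eq:mono}
\Phi_T(\Sigma')\le\Phi_T(\Sigma)\qquad\text{if }\Sigma\preceq\Sigma'.
\end{equation}
Put $\Delta_s=\Phi_{\{s\}}(\sigma)-r_s\ge0$ and $\Delta=\sum_s\Delta_s$. By \eqref{eq:mono} and independence,
\begin{equation}\label{eq:upper}
\Phi_T(\Sigma)\le\Phi_T(\sigma I)=\sum_{s\in T}(r_s+\Delta_s)\qquad\text{if }\sigma I\preceq\Sigma\preceq cI.
\end{equation}

Next let
\[
E=\mathsf E(U,Y[\Sigma_\theta]),\qquad J=\Sigma_\theta^{-1}(\Sigma_\theta-E)\Sigma_\theta^{-1},\qquad\gamma=\tr(\Pi J).
\]
Since $0\preceq E\preceq\Sigma_\theta$, we have $0\preceq J\preceq\Sigma_\theta^{-1}$. By \eqref{eq:form}, it follows that $\mu^{\mathsf T}J\mu\le1$ and $\Pi J\Pi\preceq\Pi/\theta$. Also $v^{\mathsf T}Jv\le\gamma\|v\|^2$ for $v\perp\one$.

Suppose that $\Sigma\preceq\Sigma_\theta$, or that $\Sigma=\Sigma_\theta+ww^{\mathsf T}\preceq cI$. Then
\[
H(W|U,Y[\Sigma])\ge H(W|U,Y[\Sigma_\theta])-\frac n2\log\det\big(I+(\Sigma^{-1}-\Sigma_\theta^{-1})E\big).
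\]
In the first case this is Lemma~\ref{lem:gauss}(a) with $V=(U,Y[\Sigma_\theta])$. In the second case it is Lemma~\ref{lem:gauss}(c) with $V=(U,Y[\Sigma])$, because $\Sigma_\theta^{-1}-\Sigma^{-1}$ has the form $qq^{\mathsf T}$. Substituting $E=\Sigma_\theta-\Sigma_\theta J\Sigma_\theta$ shows that
\[
I+(\Sigma^{-1}-\Sigma_\theta^{-1})E=\Sigma^{-1}\big(I+(\Sigma-\Sigma_\theta)J\big)\Sigma_\theta .
\]
In both cases, therefore,
\begin{equation}\label{eq:tangent}
\Psi(\Sigma)\ge\Psi(\Sigma_\theta)-\tfrac12\log\det\big(I+(\Sigma-\Sigma_\theta)J\big).
\end{equation}

\subsection{A Stronger Receiver}
We prove that
\begin{equation}\label{eq:I}
\bar r+\tfrac12(\theta-\vartheta)\gamma\le\varepsilon+\ell\Delta
\end{equation}
by bounding $\Psi(\Sigma_\vartheta)$ from both sides. The eigenvalues of $(\theta-\vartheta)\Pi J$ lie in $[0,1)$. Hence \eqref{eq:tangent} and \eqref{eq:lower} give
\begin{equation}\label{eq:Ilow}
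\Psi(\Sigma_\vartheta)\ge\Psi(\Sigma_\theta)+\tfrac12(\theta-\vartheta)\gamma\ge\sum_jr_j-\varepsilon+\tfrac12(\theta-\vartheta)\gamma .
\end{equation}

For the other side, let $A_s=2e_se_s^{\mathsf T}+\vartheta\Pi\preceq cI$. By \eqref{eq:form} and $\vartheta\ge2$,
\[
\sum_s\mu_s\,x^{\mathsf T}A_s^{-1}x=\frac{u^2}2+\frac{\|x-u\mu\|^2+u^2(1-\|\mu\|^2)}\vartheta\le x^{\mathsf T}\Sigma_\vartheta^{-1}x .
\]
Lemma~\ref{lem:gauss}(d) and then solvability yield
\begin{equation}\label{eq:convex}
H(W|U,Y[\Sigma_\vartheta])\le\sum_s\mu_sH(W|U,Y[A_s])\le\sum_s\mu_sH(W_{-s}|Y[A_s]).
\end{equation}

Fix $s$. Let $T_k=\{s,s+1,\ldots,s+t_k-1\}$, with indices modulo $S$, and let $F_k=T_k\setminus T_{k-1}$. Let $\Pi_k$ be the projection onto $\one^\perp$ in $\mbb R^{T_k}$. By \eqref{eq:form}, revealing the messages outside $T_k$ reduces $Y[A_s]$ to $Y_{T_k}[2e_se_s^{\mathsf T}+\vartheta\Pi_k]$. We degrade this observation to $Y_{T_k}[M_k]$, where
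\[
M_k=2e_se_s^{\mathsf T}+\vartheta\Pi_k+z\,b_kb_k^{\mathsf T}
\]
and $b_k$ is the indicator vector of $T_{k-1}$, scaled to unit length.

We claim that $\sigma I\preceq M_k\preceq cI$. The eigenvalues of $\Pi_k+b_kb_k^{\mathsf T}$ other than $1$ are $1\pm\sqrt{1-t_{k-1}/t_k}$. This gives the following checks.
\begin{itemize}
\item In (a), the spectrum of $M_k$ lies in $[7(1-1/\sqrt2),16]\subset[2,17]$.
\item In the first row of (b), the eigenvalues are $\frac{23}4(1\pm1/\sqrt2)\in[\frac53,\frac{21}2]$.
\item In the second row of (b), $M_1$ has trace $40.5$. The matrix $M_1-\frac53I$ has diagonal entries $\frac{445}{12}$ and $\frac1{12}$ and off-diagonal entries $-\frac{21}{12}$, so it is positive definite.
\item In (c), the spectrum lies in $[4S(1-\sqrt{1-1/S}),8S+2]\subset[2,7S^2]$.
\end{itemize}

Now write
\[
H(W_{F_k}|Y_{T_k}[M_k])=H(W_{T_k}|Y_{T_k}[M_k])-H(W_{T_{k-1}}|Y_{T_k}[M_k],W_{F_k}).
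\]
Bound the first term by \eqref{eq:upper}. In the second term, the reduced observation corresponds to the Schur complement in $M_k$ of its principal submatrix $(M_k)_{F_k}$; bound this term by \eqref{eq:lower}. The result is
\[
\frac1nH(W_{F_k}|Y_{T_k}[M_k])\le\sum_{j\in F_k}r_j+\sum_{j\in T_k}\Delta_j+\frac12\log\det(M_k)_{F_k}.
\]
Here $(M_k)_{F_k}=\vartheta(I-\one\one^{\mathsf T}/t_k)$ has determinant $\vartheta^{t_k-t_{k-1}}t_{k-1}/t_k$. The product of these determinants is $\vartheta^{S-1}/S=\det\Sigma_\vartheta$. The chain rule, taken in the order $F_L,\ldots,F_1$, gives
\[
\frac1nH(W_{-s}|Y[A_s])\le\sum_{j\ne s}r_j+\sum_{k=1}^L\sum_{j\in T_k}\Delta_j+\frac12\log\det\Sigma_\vartheta .
\]
The $\mu$-average over $s$ of the double sum is $\Delta$ when $L=1$. In case (a), it is $\Delta\sum_{k=1}^Lt_k/S\le3\Delta$. By \eqref{eq:convex}, $\Psi(\Sigma_\vartheta)\le\sum_jr_j-\bar r+\ell\Delta$. Together with \eqref{eq:Ilow}, this proves \eqref{eq:I}.

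\subsection{A Weaker Receiver}
For a probability vector $\zeta$ and $\alpha>1$, put $v=\zeta-\mu$ and $w=\sqrt{\alpha-1}\,\mu+\alpha v/\sqrt{\alpha-1}$. Expanding $ww^{\mathsf T}$ shows that
\begin{equation}\label{eq:B}
B:=\Sigma_\theta+ww^{\mathsf T}=\alpha\zeta\zeta^{\mathsf T}+\theta\Pi+\frac\alpha{\alpha-1}vv^{\mathsf T}.
\end{equation}
Suppose that $B\preceq cI$. By \eqref{eq:mono} and \eqref{eq:tangent},
\begin{align}
\frac1nH(U|Y[B])&=\Phi(B)-\Psi(B)\le\varepsilon+\frac12\log(1+w^{\mathsf T}Jw)\notag\\
&\le\varepsilon+\frac12\log\alpha+\mu^{\mathsf T}Jv+\frac\alpha{2(\alpha-1)}v^{\mathsf T}Jv .\label{eq:weak}
\end{align}
The last step uses $\mu^{\mathsf T}J\mu\le1$ and $\log(\alpha+x)\le\log\alpha+x/\alpha$.

Take $\zeta=e_s$ and $\alpha=\sigma$. By \eqref{eq:B}, $B\preceq(\theta+4)I$ in case (a) and $B\preceq(\theta+6)I$ in case (c). In case (b), in the basis $(1,\pm1)/\sqrt2$,
\[
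B=\begin{pmatrix}5/6&\pm5/6\\\pm5/6&\theta+25/12\end{pmatrix},
\]
and $cI-B$ has positive diagonal and positive determinant for both rows of the table. So $B\preceq cI$ in every case.

Since $B\one=\sigma e_s$, we have $(B^{-1})_{ss}=1/\sigma$. Thus revealing $W_{-s}$ reduces $Y[B]$ to $Y_{\{s\}}[\sigma]$. By solvability,
\[
r_s+\Delta_s+\frac12\log\sigma=\frac1nH(W_s|Y[B],W_{-s})=\frac1nH(U|Y[B],W_{-s})\le\frac1nH(U|Y[B]).
\]
With $v_s=e_s-\mu$, inequality \eqref{eq:weak} now gives
\begin{equation}\label{eq:II}
r_s+\Delta_s\le\varepsilon+\mu^{\mathsf T}Jv_s+\frac\sigma{2(\sigma-1)}v_s^{\mathsf T}Jv_s .
\end{equation}

\subsection{Uniform Weights}
In cases (a) and (b), $\sum_sv_s=0$ and $\sum_sv_sv_s^{\mathsf T}=\Pi$. Summing \eqref{eq:II} over $s$ gives
\[
S\bar r+\Delta\le S\varepsilon+\frac\sigma{2(\sigma-1)}\gamma .
\]
Multiply this by $\ell$ and add \eqref{eq:I}. The first three rows of the table satisfy $\theta-\vartheta=\ell\sigma/(\sigma-1)$, so both $\gamma$ and $\Delta$ cancel. We are left with $(1+\ell S)\bar r\le(1+\ell S)\varepsilon$, as required.

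\subsection{Arbitrary Weights}
For case (c), we use induction on $S$. The case $S=1$ was settled after \eqref{eq:lower}. Let $m=\mu_i$ be the smallest weight, and write $\mu=m\one+(1-Sm)\zeta$, where $\zeta$ is a probability vector with $\zeta_i=0$. Use \eqref{eq:B} with this $\zeta$ and with $\alpha=1+1/S$. Then $v=Sm(\zeta-\one/S)$ has norm at most $Sm\le1$, so $B\preceq(\theta+S+3)I\preceq cI$.

Given a value of $W_i$, the function $U$ is solvable in the other $S-1$ messages. By \eqref{eq:B} and \eqref{eq:form},
\[
x^{\mathsf T}B^{-1}x\le\frac{u^2}\alpha+\frac{\|x-u\zeta\|^2}\theta ,
\]
and we restrict this to $x_i=0$. Dividing the remaining inputs by $\sqrt\alpha$ gives a system of $S-1$ sources with weights $\zeta$ and parameters $(\theta/\alpha,c/\alpha)$. Since $S^2/\alpha\ge(S-1)^2$, the induction hypothesis applies. Averaging it over $W_i$ yields
\[
\sum_s\zeta_sr_s+\frac12\log\alpha\le\frac1nH(U|Y[B],W_i)\le\frac1nH(U|Y[B]).
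\]
By \eqref{eq:weak},
\begin{equation}\label{eq:III}
\sum_s\zeta_sr_s\le\varepsilon+\mu^{\mathsf T}Jv+\frac{S+1}2(Sm)^2\gamma .
\end{equation}

Add $1-Sm$ times \eqref{eq:III} to $m$ times the sum of \eqref{eq:II} over $s$. The linear terms cancel, because $(1-Sm)v+m\sum_sv_s=0$. Using $\|v_s\|^2\le2$ and $Sm(1-Sm)\le\frac14$, we obtain
\[
\bar r+m\Delta\le\varepsilon+m\Big(2S+\frac{S(S+1)}8\Big)\gamma\le\varepsilon+\frac32mS^2\gamma .
\]
Since $\theta-\vartheta=5S^2-4S\ge3S^2$, adding $m$ times \eqref{eq:I} gives $(1+m)\bar r\le(1+m)\varepsilon$. This completes the proof.

\end{document}
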